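\documentclass{llncs}
\usepackage{amsmath,amssymb}

\renewenvironment{proof}{{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{Simultaneous Embedding of Degree-Two Graphs\\ on a Polynomial Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Suppose that two graphs of maximum degree two share a set of $n$ vertices. How large a grid is needed to place the vertices so that both graphs get planar straight-line drawings? Duncan, Eppstein, and Kobourov [\emph{SoCG}~2004:340--346] showed that such a placement exists in the plane, and deduced that graphs of maximum degree four have geometric thickness at most two. Their construction comes with no bound on the area, and Bl\"asius, Kobourov, and Rutter [\emph{Handbook of Graph Drawing and Visualization}, 2013] asked whether a polynomial grid suffices. We prove that an $O(n^{3/2})\times O(n^{3/2})$ grid does. More precisely, if the two graphs have $c$ cycles in total, then a grid of side $O(n\sqrt{c+1})$ is enough, which is optimal for bounded $c$. It follows that every graph of maximum degree four has a straight-line drawing with two planar layers in $O(n^3)$ area.
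\end{abstract}

\section{Introduction}\label{se:intro}

A \emph{simultaneous geometric embedding} of graphs with a common vertex set is a placement of the vertices in the plane for which the straight-line drawing of each graph is planar. Edges of different graphs may cross. The notion is due to Brass et al.~\cite{brass}, who showed that two $n$-vertex paths can be embedded on an $n\times n$ grid: one path supplies the $x$-coordinates and the other the $y$-coordinates. They also embedded two cycles, and two caterpillars, on $O(n)\times O(n)$ grids. Such results exist only for very restricted classes. A tree and a path may have no simultaneous geometric embedding~\cite{angelini}, and the same holds for a planar graph and a matching~\cite{cabello}.

Duncan, Eppstein, and Kobourov~\cite{dek} proved that any two graphs of maximum degree two have a simultaneous geometric embedding. Their aim was to bound the \emph{geometric thickness}~\cite{deh}, that is, the smallest number of planar layers into which a straight-line drawing of a graph can be split. They obtained two layers for every graph of maximum degree four. For maximum degree three their drawings fit on an $n\times n$ grid, but for maximum degree four they gave no bound on the area.

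The obstacle is the number of cycles. A cycle can be drawn as a monotone path plus one edge, and that edge can be cleared by moving a vertex far away. The move stretches a cycle of the other graph, which then calls for a larger move, and so on. In their chapter on simultaneous embedding, Bl\"asius, Kobourov, and Rutter~\cite{handbook} list as an open problem whether two graphs of maximum degree two can always be embedded on a polynomial grid. Small grids are known if the edges may bend~\cite{bekos,dek,erten}, and the optimization of grid embeddings of two paths has been studied recently~\cite{twopaths}. To the best of our knowledge, no polynomial bound was known for the problem itself.

We answer the question affirmatively. Our results are the following:
\begin{enumerate}
\item two $n$-vertex graphs of maximum degree two with $c$ cycles in total have a simultaneous geometric embedding on a grid of side $O(n\sqrt{c+1})$, hence of side $O(n^{3/2})$;
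\item this is optimal up to a constant factor when $c$ is bounded; and
\item every $n$-vertex graph of maximum degree four has a straight-line drawing with two planar layers on a grid of side $O(n^{3/2})$.
\end{enumerate}
The first result also covers any four matchings. For unbounded $c$ we do not determine the optimal area, which lies between $\Omega(n^2)$ and $O(n^3)$.

Our construction keeps the outline of~\cite{brass,dek}: the cycles of one graph occupy disjoint vertical strips, those of the other occupy disjoint horizontal strips, and every cycle starts at an extreme vertex. It departs from that outline in three ways. First, all cycles but one are drawn as star-shaped polygons, so no vertex is moved after it has been placed. Second, the breadth-first levels of the cycles wind around the four sides of a square. The cycles that start inside a polygon are then far from its own starting vertex, and the available room does not shrink from level to level. Third, we round to a lattice that is tilted with respect to the strips, so that only the area of the room left for a vertex matters, and not its width. The property of the lattice that we use is well known; see~\cite{dumitrescu,simmons,ullrich}.

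\section{Preliminaries}\label{se:preliminaries}

A straight-line drawing is \emph{planar} if distinct vertices are at distinct points, no edge contains a vertex other than its end-vertices, and no two edges cross. A drawing is on a \emph{grid of side $L$} if its vertices have integer coordinates and lie in an axis-parallel square of side $L$. A \emph{box} is a closed axis-parallel rectangle.

A \emph{cyclic partition} of a set $V$ is a partition of $V$ into non-empty \emph{parts}, each with a cyclic order. Its graph has an edge between any two distinct elements that are consecutive in a part. Thus, a part yields a vertex, an edge, or a cycle. A graph of maximum degree two with $\gamma$ cycles is a spanning subgraph of the graph of a cyclic partition with at most $\gamma+1$ parts: each cycle is a part, and the components that are paths are concatenated into one more part.

An \emph{instance} consists of a \emph{red} and a \emph{blue} cyclic partition of the same set. An \emph{embedding} of the instance is a simultaneous geometric embedding of their two graphs. The \emph{incidence graph} of the instance has a node for each part, and an edge between a red and a blue part whenever they intersect. The instance is \emph{connected} if its incidence graph is connected.

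We recognize simple polygons in two ways.

\begin{lemma}\label{le:polygon}
Let $k\geq 3$. The polygon $(p_0,p_1,\dots,p_{k-1})$ is simple if one of the following conditions holds:
\begin{enumerate}
\item[(a)] the $x$-coordinates of $p_0,\dots,p_{k-1}$ are strictly increasing, and $p_1,\dots,p_{k-2}$ lie strictly above the segment $p_0p_{k-1}$; or
\item[(b)] the points $p_1,\dots,p_{k-1}$ lie in an open half-plane whose boundary contains $p_0$, on distinct rays from $p_0$ that occur in this angular order.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), the path $(p_0,\dots,p_{k-1})$ is $x$-monotone and meets the segment $p_0p_{k-1}$ only at its ends. In case (b), every ray from $p_0$ meets the path $(p_1,\dots,p_{k-1})$ at most once.
\end{proof}

The next lemma is the result of Brass et al.~\cite{brass} on two cycles. We include a short proof.

\begin{lemma}\label{le:two-cycles}
An $n$-vertex instance with one red part and one blue part has an embedding on a grid of side $4n$.
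\end{lemma}

\begin{proof}
Assume that $n\geq 3$, as otherwise the statement is trivial. Write the two cycles as $(u_0,\dots,u_{n-1})$ and $(w_0,\dots,w_{n-1})$, with $u_0=w_0$ and $u_{n-1}\neq w_{n-1}$. Place $u_0$ at the origin, set $x(u_i)=y(w_i)=n+i$ for $1\leq i\leq n-2$, and set $x(u_{n-1})=y(w_{n-1})=4n$. Since $y(u_{n-1})<2n$, the segment $u_0u_{n-1}$ has height less than $n$ wherever $x<2n$. Hence Lemma~\ref{le:polygon}(a) applies to the first cycle. Exchanging the axes, it also applies to the second one.
\end{proof}

\section{From Grid Points to Boxes}\label{se:boxes}

We now replace the requirement of integer coordinates with a requirement on areas. An \emph{$(S,\mu)$-strategy} for an instance considers the vertices one at a time. For each vertex it offers a box of area at least $\mu$ contained in $[0,S]^2$, and an adversary places the vertex at any point of that box. The box may depend on the positions of the earlier vertices. The resulting placement has to be an embedding, whatever the adversary does.

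\begin{theorem}\label{th:boxes}
Let $S\geq 1$ and $0<\mu\leq 1$. An instance with an $(S,\mu)$-strategy has an embedding on a grid of side $O(S/\sqrt{\mu})$.
\end{theorem}

The integer lattice misses boxes of arbitrarily large area, so the adversary needs a different one. Let
\[
\Lambda=\{(p+q\sqrt2,\;p-q\sqrt2) : p,q\in\mathbb Z\}.
\]
The following is a special case of a known fact about lattices from totally real number fields~\cite{simmons,ullrich}.

\begin{lemma}\label{le:lattice}
Every box of area at least $40$ contains a point of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\varepsilon=3+2\sqrt2<6$, so that $\varepsilon^{-1}=3-2\sqrt2$. The map $(x,y)\mapsto(\varepsilon x,\varepsilon^{-1}y)$ is a bijection of $\Lambda$ and takes boxes to boxes of the same area. After applying a power of it, we may assume that the width of the box is in $[2.5,15)$. Its height then exceeds $2.5$. Write its center as $(p+q\sqrt2,p-q\sqrt2)$ with $p,q\in\mathbb R$, and round $p$ and $q$ to nearest integers. Each coordinate changes by at most $(1+\sqrt2)/2<1.25$, so the resulting point of $\Lambda$ is in the box.
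\end{proof}

To prove Theorem~\ref{th:boxes}, let $K=\lceil\sqrt{40/\mu}\,\rceil$. By Lemma~\ref{le:lattice}, the adversary can always choose a point of $\frac1K\Lambda$. This gives an embedding in $[0,S]^2\cap\frac1K\Lambda$. The linear map
\[
(x,y)\mapsto K\left(\frac{x+y}{2},\frac{x-y}{2\sqrt2}\right)
\]
is invertible, hence it takes embeddings to embeddings. It sends $\frac1K\Lambda$ to $\mathbb Z^2$ and $[0,S]^2$ into an axis-parallel square of side $KS$. Theorem~\ref{th:boxes} follows.

\section{Graphs with Maximum Degree Two}\label{se:main}

This section is devoted to our main result.

\begin{theorem}\label{th:main}
Let $G_1$ and $G_2$ be graphs of maximum degree two on the same $n$ vertices, with $c$ cycles in total. Then $G_1$ and $G_2$ have a simultaneous geometric embedding on a grid of side $O(n\sqrt{c+1})$, and in particular on a grid of side $O(n^{3/2})$.
\end{theorem}

We derive it from the following lemma.

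\begin{lemma}\label{le:strategy}
A connected instance with $n$ vertices and $m\geq 3$ parts has an $(S,\mu)$-strategy with $S=O(n)$ and $\mu=\Omega(1/m)$.
\end{lemma}

The proof of Lemma~\ref{le:strategy} has three steps. We first associate with each vertex two regions, called \emph{lanes}, one for each part containing it. We then show that any placement that respects the lanes is an embedding (Lemma~\ref{le:planar}). Finally, we find a large box in the intersection of the two lanes of each vertex (Lemma~\ref{le:box}). No attempt is made to optimize the constants.

\paragraph{Levels and apices.}
Since $m\geq3$, we may assume that there are at least two blue parts. Since the instance is connected, some red part $R$ meets two blue parts. Hence $R$ has two consecutive vertices $t$ and $s$ that belong to distinct blue parts, say $t\in E$ and $s\in F$. We call $R$ the \emph{root}. Its \emph{list} is the sequence $(t,\dots,s)$ obtained by reading its cyclic order, in the appropriate direction, from $t$ to $s$. Fix a total order $\prec$ of all the parts that begins with $R\prec F\prec E$.

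The \emph{level} of a part is its distance from $R$ in the incidence graph. Red parts have even levels and blue parts have odd levels. The two parts containing a vertex are on consecutive levels. The one with the smaller level is the \emph{lower part} of the vertex, and the other one is its \emph{upper part}.

Consider the parts $C\neq R$ by increasing level. The \emph{parent} of $C$ is the $\prec$-smallest part on the previous level that meets $C$, and $C$ is a \emph{child} of its parent. The \emph{apex} $a_C$ is the first vertex in the list of the parent that belongs to $C$. The \emph{list} of $C$ is its cyclic order read from $a_C$. The root has no apex. Observe that $a_E=t$, and that a vertex can only be the apex of its upper part.

\paragraph{Intervals.}
For every part $C$ define
\[
T_C=|C|+\sum_{C'\text{ child of }C}|C'|+\frac nm+120
\qquad\text{and}\qquad
\delta_C=\frac{T_C}{|C|}\geq 1 .
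\]
Let $W=\sum_C T_C$. The sizes of the parts add up to $2n$, so $m\leq 2n$ and $W\leq 5n+120m\leq245n$. Set
\[
B=45W \qquad\text{and}\qquad S=450W.
\]

We assign to the vertices of each part $C$ disjoint open intervals of length $\delta_C$. Start at $0$ and move rightwards along the real line, following the list of $C$. Each vertex $v$ receives the next interval $I_C(v)$ of length $\delta_C$. If $v$ is the apex of a child $C'$ of $C$, we then skip a gap of length $|C'|$. The intervals and the gaps have total length at most $2T_C$, so they lie in the \emph{range} $J_C=[0,2T_C]$.

There are two exceptions. For $F$ we start at $-4T_F$, and we let $J_F=[-4T_F,-2T_F]$. For $R$ we skip an additional gap of length $20W$ after $I_R(t)$ and another one before $I_R(s)$, and we let $J_R=[0,2T_R+40W]$. In all cases the following holds.

\begin{itemize}
\item[(G)] Let $P$ be the parent of $C$ and let $u\in I_P(a_C)$. Then $u+|C|$ belongs to $J_P$, and it is smaller than every point of $I_P(v)$, for every $v$ that follows $a_C$ in the list of $P$.
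\end{itemize}

\paragraph{Strips.}
We measure positions from the four sides of the square $[0,S]^2$. Let
\[
\xi_0=x,\qquad \xi_1=y,\qquad \xi_2=S-x,\qquad \xi_3=S-y,
\]
with indices taken modulo $4$. Note that $\xi_{i-2}=S-\xi_i$.

Let $\omega_C=4T_C+1$ for $C\neq R$, and let $\omega_R=4T_R+1+40W$. For a part $C$ on level $i$, let $o_C$ be the sum of $\omega_Q$ over the parts $Q\prec C$ whose level is congruent to $i$ modulo $4$. The \emph{strip} of $C$ is the set of points with
\[
o_C<\xi_i<o_C+\omega_C .
\]
We have $o_C+\omega_C\leq 44W+m\leq B$. Thus, the strips on levels $0,1,2,3,4,\dots$ run within distance $B$ of the left, bottom, right, top, left,~\dots\ side of the square. As $B<S/2$, distinct parts of the same color have disjoint strips. Further, $o_R=o_F=0$ and $o_E=4T_F+1$.

\paragraph{Lanes.}
The lane $L_C(v)$ of a vertex $v$ in a part $C$ on level $i$ is defined as follows.
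\begin{itemize}
\item If $C=R$, then $L_C(v)$ is the set of points with $x\in I_R(v)$.
\item If $v=a_C$, then $L_C(v)$ is the set of points with $b_C<\xi_i<b_C+1$, where $b_C=o_C$ for $C\neq F$ and $b_F=4T_F$.
\item Otherwise, $L_C(v)$ depends on the position of $a_C$. The \emph{depth} of a point $p$ is $d(p)=\xi_{i-1}(p)-\xi_{i-1}(a_C)$. The lane consists of the points $p$ such that $0<d(p)<S$ and
\[
\xi_i(p)-\xi_i(a_C)=\frac uS\,d(p)\qquad\text{for some } u\in I_C(v).
\]
\end{itemize}
Lanes of the third kind are thin triangles with a corner at $a_C$. If $a_C$ lies in $L_C(a_C)$, then every lane of $C$ is contained in the strip of $C$. Indeed, on a lane of the third kind $\xi_i(p)-\xi_i(a_C)$ is in $(0,2T_C)$ if $C\neq F$, and in $(-4T_F,0)$ if $C=F$. The lanes of $R$ are also contained in its strip. In particular, a point that lies in both lanes of a vertex lies in $[0,S]^2$.

\begin{lemma}\label{le:planar}
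If every vertex lies in both of its lanes, then the placement is an embedding.
\end{lemma}

\begin{proof}
Strips are convex, and those of the same color are disjoint. Hence it suffices to show that the drawing of each part is planar.

Let $C\neq R$. The vertices of $C$ other than $a_C$ have positive depth, and their intervals are disjoint and ordered as in the list of $C$. Thus, the vertices of $C$ are at distinct points and, if $|C|\geq3$, Lemma~\ref{le:polygon}(b) applies.

The $x$-coordinates increase strictly along the list $(t,\dots,s)$ of $R$. By Lemma~\ref{le:polygon}(a), it remains to show that every vertex $z\in R\setminus\{t,s\}$ lies strictly above the segment $ts$. Write $T=T_F$. Since $t=a_E$ and $s\in F$, we have
\[
y(s)<4T+1<y(t)<4T+2 .
\]

Suppose first that $z\notin F$. The upper part of $z$ is on level $1$. If this part is $E$, then $y(z)>y(t)$, because the intervals of $E$ consist of positive numbers. Otherwise, its strip is above the strip of $E$, and again $y(z)>y(t)$. In both cases $z$ is above the segment $ts$.

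Suppose next that $z\in F$. Then $a=a_F$ is different from $t$ and $s$. By the definition of the intervals of $R$,
\[
x(t)\in(0,W),\qquad x(a),x(z)\in(20W,22W),\qquad x(s)\in(40W,42W).
\]
Let $\tau=TW/S=T/450$, and note that $\tau>1/4$. The intervals of $F$ lie in $[-4T,-2T]$, and $y(a)>4T$. Hence
\[
y(z)\geq y(a)-8\tau,\qquad y(s)<y(a)-36\tau,\qquad y(t)<y(a)+2 .
\]
Write $x(z)=(1-\lambda)x(t)+\lambda x(s)$. Then $4/9<19/42<\lambda<1$. At abscissa $x(z)$, the segment $ts$ has height
\[
(1-\lambda)y(t)+\lambda y(s)<y(a)+2-16\tau<y(a)-8\tau\leq y(z),
\]
as required.
\end{proof}

We consider the vertices by increasing level of their upper part. Among the vertices with the same upper part, the apex comes first. With this order, both lanes of a vertex are determined when its turn comes.

\begin{lemma}\label{le:box}
Let $v$ be a vertex with upper part $C$, and suppose that every earlier vertex lies in both of its lanes. Then the intersection of the two lanes of $v$ contains a box of area $T_C/(100S)$.
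\end{lemma}

\begin{proof}
Let $i$ be the level of $C$ and let $D$ be the lower part of $v$. We use the coordinates $X=\xi_i$ and $Y=\xi_{i-1}$. Boxes and their areas are the same in these coordinates as in the original ones.

We begin by describing the lanes on level $i-1$. For a part $Q$ on this level and for $u\in J_Q$, define
\[
f_Q(u,X)=
\begin{cases}
u & \text{if } Q=R,\\[1mm]
Y(a_Q)+\dfrac uS\,\bigl(X(a_Q)-X\bigr) & \text{if } Q\neq R.
\end{cases}
\]
If $Q\neq R$, then $a_Q$ has been placed in the strip of a part on level $i-2$. Since $\xi_{i-2}=S-X$, we get $S-B<X(a_Q)<S$. The depth of a point with respect to $Q$ is $X(a_Q)-X$, which is between $0.8S$ and $S$ whenever $0<X<B$. Consequently, the following hold for $0<X<B$.
\begin{enumerate}
\item[(1)] If $w\in Q$ is not the apex of $Q$, then $(X,Y)\in L_Q(w)$ if and only if $Y=f_Q(u,X)$ for some $u\in I_Q(w)$.
\item[(2)] The function $u\mapsto f_Q(u,X)$ is affine, with slope between $0.8$ and $1$.
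\item[(3)] If $Q\neq R$, then $(X,f_Q(u,X))$ is in the strip of $Q$ for every $u\in J_Q$.
\end{enumerate}

Let $u_v$ be the midpoint of $I_D(v)$ and let $\ell$ be the line $Y=f_D(u_v,X)$. Its slope $\rho$ satisfies $|\rho|\leq4W/S<0.01$. We choose a point $q$ on $\ell$ below, and we take the box
\[
\mathcal B=\left\{q+(\Delta_X,\Delta_Y) : |\Delta_X|\leq\frac{T_C}{10S},\ |\Delta_Y|\leq\frac1{40}\right\},
\]
whose area is $T_C/(100S)$.

It suffices to choose $q$ so that $\mathcal B\subseteq L_C(v)$. Indeed, every point $(X,Y)$ of $\mathcal B$ is then in the strip of $C$, so $0<X<B$. Moreover,
\[
|Y-f_D(u_v,X)|\leq\frac1{40}+0.01\cdot\frac{T_C}{10S}<0.4\leq 0.8\cdot\frac{\delta_D}{2}.
\]
As $v$ is not the apex of $D$, properties (1) and (2) give $\mathcal B\subseteq L_D(v)$.

If $v=a_C$, let $q$ be the point of $\ell$ with $X=b_C+1/2$. Then $\mathcal B\subseteq L_C(v)$, since $T_C/(10S)<1/2$.

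Assume now that $v\neq a_C$. Write $a=a_C$, let $P$ be the parent of $C$, and let
\[
h=f_D(u_v,X(a))-Y(a).
\]
We claim that $0.8|C|\leq h<B$.

Both terms of $h$ are in $(0,B)$, which gives the upper bound. For the lower bound, by (1) we have $Y(a)=f_P(u_a,X(a))$ for some $u_a\in I_P(a)$. By (G), we have $u_a+|C|\in J_P$, and by (2)
\[
Y^*:=f_P(u_a+|C|,X(a))\geq Y(a)+0.8|C| .
\]
We show that $f_D(u_v,X(a))>Y^*$.
\begin{itemize}
\item If $D=P$, then $v$ follows $a$ in the list of $P$, by the choice of the apex. Hence $u_v>u_a+|C|$ by (G), and the inequality follows from (2).
\item If $D\neq P$, then $P\prec D$, by the choice of the parent. The two parts are on the same level, so neither of them is $R$, and $Y$ is larger on the strip of $D$ than on the strip of $P$. The inequality follows from (3).
\end{itemize}
This proves the claim.

Let $\sigma$ be the midpoint of $I_C(v)$ divided by $S$, so that $|\sigma|\leq4T_C/S<0.01$. Set
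\[
d=\frac{h}{1-\rho\sigma}\qquad\text{and}\qquad q=\bigl(X(a)+\sigma d,\;Y(a)+d\bigr).
\]
The point $q$ is on $\ell$, because $d=h+\rho\sigma d$. By the claim, $0.79|C|<d<2B$.

Consider a point $p=q+(\Delta_X,\Delta_Y)$ of $\mathcal B$. Its depth with respect to $C$ is $d(p)=d+\Delta_Y$, hence $0.7|C|<d(p)<S$. Since $\delta_C|C|=T_C$, we obtain
\[
\bigl|X(p)-X(a)-\sigma d(p)\bigr|=|\Delta_X-\sigma\Delta_Y|
\leq\frac{T_C}{10S}+\frac{4T_C}{40S}
=\frac{T_C}{5S}
<\frac{\delta_C}{2S}\,d(p).
\]
This says that $S\,(X(p)-X(a))/d(p)$ differs from the midpoint of $I_C(v)$ by less than $\delta_C/2$. Therefore $p\in L_C(v)$.
\end{proof}

The strategy for Lemma~\ref{le:strategy} offers each vertex the box of Lemma~\ref{le:box}. By induction, every vertex lies in both of its lanes, so the outcome is an embedding by Lemma~\ref{le:planar}. We have $S=450W=O(n)$, and every box has area
\[
\frac{T_C}{100S}\geq\frac{n/m}{100\cdot450\cdot245\,n}=\Omega\left(\frac1m\right).
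\]
This establishes Lemma~\ref{le:strategy}.

We can now prove Theorem~\ref{th:main}. Extend $G_1$ and $G_2$ to an instance with at most $c+2$ parts, as in Section~\ref{se:preliminaries}. Each connected component of the incidence graph defines a connected instance, and the vertex sets of these instances partition the $n$ vertices. Consider one of them, with $n_j$ vertices and $m_j\leq c+2$ parts. It has an embedding on a grid of side $O(n_j\sqrt{c+1})$: use Lemma~\ref{le:two-cycles} if $m_j=2$, and Lemma~\ref{le:strategy} together with Theorem~\ref{th:boxes} if $m_j\geq3$. Translate these embeddings by integer vectors so that they lie side by side, and remove the edges that were added to $G_1$ and $G_2$. The resulting grid has side $O(n\sqrt{c+1})$. Finally, $c\leq2n/3$. This completes the proof of Theorem~\ref{th:main}.

The proof is constructive. Each box is computed from the positions of at most two earlier vertices, and a lattice point in it is found as in Lemma~\ref{le:lattice}, with $O(\log n)$ rescalings. All the computations take place in $\mathbb Q(\sqrt2)$ on numbers with $O(\log n)$ bits, so the embedding can be found in polynomial time.

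\section{Graphs with Few Cycles}\label{se:lower}

For bounded $c$, Theorem~\ref{th:main} gives $O(n^2)$ area. A standard counting argument shows that this cannot be improved. Here the \emph{area} of a grid drawing is the number of integer points in its bounding box.

\begin{theorem}\label{th:lower}
There are two paths on the same $n$ vertices such that every simultaneous geometric embedding of them with integer coordinates has $\Omega(n^2)$ area.
\end{theorem}

\begin{proof}
Ajtai, Chv\'atal, Newborn, and Szemer\'edi~\cite{ajtai} proved that there is a constant $\kappa$ such that any $n$ points in the plane support at most $\kappa^n$ planar straight-line graphs. (Planarity survives small perturbations, so general position need not be assumed.)

Let $n\geq2$ and fix the path $(1,2,\dots,n)$. Suppose that each of the $n!/2$ paths on the same vertices can be embedded together with it in area at most $A$. Up to a translation, each embedding lies in a set of $w\times\lfloor A/w\rfloor$ integer points, for some $1\leq w\leq A$. Hence there are at most $A\,(eA/n)^n$ choices for the set of $n$ points. The drawing of the first path and the choice of its starting point determine the labels of the points. The drawing of the second path then determines that path. Therefore
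\[
\frac{n!}{2}\leq 2A\left(\frac{eA}{n}\right)^n\kappa^{2n}.
\]
Taking $n$-th roots gives $A^{1+1/n}=\Omega(n^2)$. If $A\leq n^2$, then $A^{1/n}=O(1)$, so $A=\Omega(n^2)$ in every case.
\end{proof}

\section{Consequences for related drawing problems}\label{se:consequences}

Theorem~\ref{th:main} supplies the area bound that was missing from the result of Duncan, Eppstein, and Kobourov~\cite{dek} on geometric thickness. The reduction is theirs.

\begin{corollary}\label{co:thickness}
Every $n$-vertex graph of maximum degree four has a straight-line drawing on a grid of side $O(n^{3/2})$ whose edges can be partitioned into two planar layers.
\end{corollary}

\begin{proof}
The graph is a subgraph of a $4$-regular graph. By Petersen's theorem~\cite{petersen}, the latter is the edge-disjoint union of two $2$-regular spanning subgraphs. Restrict these two subgraphs to the given graph and apply Theorem~\ref{th:main}.
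\end{proof}

Bekos et al.~\cite{bekos} drew four matchings simultaneously on a $2n\times2n$ grid, with right-angle crossings and with bends. Since the union of two matchings has maximum degree two, we obtain a polynomial grid for straight-line edges.

\begin{corollary}\label{co:matchings}
Any four matchings on the same $n$ vertices have a simultaneous geometric embedding on a grid of side $O(n^{3/2})$.
\end{corollary}

\section{Conclusions}

We have shown that two graphs of maximum degree two always have a simultaneous geometric embedding in $O(n^3)$ area, and that the worst-case area is $\Theta(n^2)$ when the number of cycles is bounded. The main question left is whether $O(n^2)$ area suffices for any number of cycles. In our construction, the extra factor comes from the vertices that a part shares with its parent. These vertices may be close to the apex, where the lanes are narrow. We do not know whether a similar loss occurs in every embedding.

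The problem may be easier for geometric thickness, where we are free to choose the two layers. Does every graph of maximum degree four have a straight-line drawing with two planar layers on an $O(n)\times O(n)$ grid? By Theorem~\ref{th:main}, this is the case whenever its edges can be split into two graphs of maximum degree two with a bounded number of cycles.

\end{document}
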